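\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\TL}{\mathrm{TL}}
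\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}

\begin{document}

\title[Index at Most Four and Small Quantum $\fsl_2$]{Finite Tensor Categories of Index at Most Four and Small Quantum $\fsl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which non-semisimple finite tensor categories over $\C$ occur at Jones index at most $4$. Let $X$ be a simple object isomorphic to its double dual. If its Frobenius--Perron dimension is less than $2$, then $X$ generates a fusion category. If it equals $2$, then $X \otimes X^*$ generates a fusion category, the representation category of Sweedler's algebra, or an equivariantization of small quantum $\fsl_2$. It follows that every non-semisimple modular category generated by a self-dual simple object of dimension at most $2$ comes from small quantum $\fsl_2$.
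\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find all the non-semisimple categories that can be built around a Temperley--Lieb strand of dimension at most $2$. The basic example is the category $\bar{U}\text{-mod}$ of representations of the small quantum group $\bar{U}$ of $\fsl_2$ at a root of unity $q$ of odd order. Blanchet, De Renzi, and Murakami \cite{BDM19} obtain all intertwiners between tensor powers of its fundamental representation by adjoining four generators to the Temperley--Lieb category. Their interest comes from topology. Non-semisimple modular categories give rise to TQFTs \cite{DGGPR22}, and for $\bar{U}$ the resulting $3$-manifold invariants can be derived from the Kauffman bracket \cite{DM22}. This raises the question of whether other generators could have been adjoined, leading to other categories and other TQFTs.

In the unitary setting, the corresponding question is the classification of subfactors of index at most $4$ by finite and affine Dynkin diagrams \cite{J83,IK93,P94}, see also \cite{FK93} for the braided case. We assume neither unitarity nor semisimplicity. Throughout the paper, $\cC$ is a finite tensor category over $\C$ in the sense of \cite{EGNO15}, and \textit{dimension} means Frobenius--Perron dimension, denoted $d$. The Jones index of an object $X$ is $d(X)^2$. We write $\gen{X}$ for the smallest full subcategory containing $X$ and closed under direct sums, tensor products, duals, and subquotients.

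\begin{theorem}\label{T:below}
Let $X \in \cC$ be a non-zero object with $d(X) < 2$. Then $\gen{X}$ is a fusion category if and only if $X^{**} \cong X$.
\end{theorem}

The condition $X^{**} \cong X$ is what allows one to draw cups and caps. It holds if $\cC$ is pivotal or braided, or if $X$ is self-dual. It is not automatic: Remark~\ref{R:non-pivotal} gives a non-semisimple example with $d(X) = \sqrt{2}$.

Suppose now that $q^2$ is a root of unity of order $\ell \geqs 2$. Let $G = \PSL_2$ if $\ell$ is odd and $G = \SL_2$ if $\ell$ is even. Call a finite subgroup $\Gamma \subset G$ \textit{admissible} if $\ell \not\equiv 2 \pmod 4$, or if $-1 \in \Gamma$. Through the quantum Frobenius, the function algebra $\cO(G/\Gamma)$ becomes a commutative algebra among the representations of the divided power quantum group with even weights. Its modules form a finite tensor category $\cC(q,\Gamma)$, see Section~\ref{S:small}. For $q$ of odd order, $\cC(q,\Gamma)$ is the $\Gamma$-equivariantization of $\bar{U}\text{-mod}$ \cite{AG03,N23}. Our main result is that these categories, with a single exception, are the only non-semisimple ones at index $4$.

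\begin{theorem}\label{T:main}
Let $X \in \cC$ be a simple object with $d(X) = 2$ and $X^{**} \cong X$. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\gen{X}$ is a fusion category.
 \item $\gen{X \otimes X^*}$ is tensor equivalent to the representation category of Sweedler's $4$-dimensional Hopf algebra.
 \item $\gen{X \otimes X^*}$ is tensor equivalent to $\cC(q,\Gamma)$, for a root of unity $q \neq \pm 1$ and an admissible subgroup $\Gamma$.
\end{enumerate}
All the categories in \textup{(ii)} and \textup{(iii)} occur.
\end{theorem}

Neither a braiding nor a fiber functor is assumed, and in case (iii) the braiding is produced by the proof. For TQFTs, we obtain a uniqueness statement.

\begin{corollary}\label{C:modular}
A non-semisimple modular category generated by a self-dual simple object of dimension at most $2$ is braided equivalent to the representation category of a small quantum group of $\fsl_2$.
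\end{corollary}

Here the small quantum group is understood as in \cite{N23}: its representation category is the de-equivariantization of that of the divided power quantum group by the transparent objects. This covers both $\bar{U}$ and its quasi-Hopf versions at even roots of unity. A second consequence is a non-semisimple form of the Nichols--Richmond theorem \cite{NR96}, according to which a semisimple Hopf algebra with a $2$-dimensional simple module has even dimension.

\begin{corollary}\label{C:NR}
Suppose that the dimension of $\cC$ is an odd integer, and let $X$ be as in Theorem~\ref{T:main}. Then $\gen{X \otimes X^*} \simeq \cC(q,\Gamma)$, with $\ell \geqs 3$ odd and $\Gamma$ cyclic of odd order. In particular, $\ell^3$ divides the dimension of $\cC$.
\end{corollary}

The closest earlier results concern Hopf algebras. \c{S}tefan \cite{S99} showed that a finite-dimensional non-semisimple Hopf algebra generated by a $4$-dimensional simple subcoalgebra stable under the antipode is a quotient of $\cO_q(\SL_2)$. Such quotients were studied by M\"uller \cite{M00}, and the cosemisimple case by Bichon and Natale \cite{BN11}. These works use matrix coefficients, which are not available to us. Coulembier and Etingof \cite{CE23} relate objects of dimension less than $2$ to Jones--Wenzl idempotents, and Theorem~\ref{T:below}, which is the easy part of our work, is close to their results. The dimension count in Section~\ref{S:JW} adapts that of \cite{NR96} to objects that need not split.

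Two problems are left open. Theorem~\ref{T:main} describes the even part $\gen{X \otimes X^*}$, and we do not list the ways in which it can sit inside $\gen{X}$. We also do not classify the objects with $X^{**} \not\cong X$.

\subsection*{Structure of the paper}

In Section~\ref{S:small}, we define the categories $\cC(q,\Gamma)$. In Section~\ref{S:fusion}, we prove two lemmas on semisimplicity. In Section~\ref{S:TL}, we attach Temperley--Lieb functors to $X$, and we prove Theorem~\ref{T:below}. In Section~\ref{S:JW}, we show that the images of Jones--Wenzl idempotents are simple unless $\gen{X}$ is a fusion category. Theorem~\ref{T:main} is proved in Section~\ref{S:proof}, in two steps: first we show that every additional morphism comes from the quantum Frobenius, and then we show that it slides across strands. The corollaries are derived in Section~\ref{S:consequences}.

\section{Small quantum groups}\label{S:small}

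In this section we construct the categories of Theorem~\ref{T:main}(iii). Let $q^2$ have order $\ell \geqs 2$, and set $[k] = (q^k - q^{-k})/(q-q^{-1})$. Let $\cU$ be the category of finite-dimensional weight modules over Lusztig's divided power quantum group of $\fsl_2$, whose Chevalley generators we denote $e$ and $f$. Let $\cU^0$ be the subcategory of modules with even weights. The simple module $L(n)$ of highest weight $n$ has dimension at most $n+1$. The \textit{loop value} of a self-dual object is the composition of its cup and its cap. An object of a braided category is \textit{transparent} if its double braiding with every object is the identity. We use the following standard facts, see \cite{APW92,STWZ23,N23}.

\begin{enumerate}[label=(Q\arabic*)]
 \item\label{Q1} The direct summands of sums of tensor powers of $L(1)$, called \textit{tilting modules}, form the additive idempotent completion of the Temperley--Lieb category $\TL$ with parameter $-q-q^{-1}$. For $j < \ell$, the image of the $j$th Jones--Wenzl idempotent is $L(j)$, with loop value $\pm[j+1]$. The module $\St = L(\ell-1)$ is projective. There are enough projectives, and each of them is injective and is a summand of $\St \otimes M$ for a tilting module $M$. Tilting modules modulo morphisms factoring through projectives form a fusion category.
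 \item\label{Q2} The modules killed by $e$ and $f$ form a semisimple tensor subcategory $\cF$, with simple objects $L(k\ell)$. It is equivalent to $\Rep \SL_2$, up to a sign in the associator. Its generator $V = L(\ell)$ is self-dual, with loop value $\pm 2$. For $0 \leqs j < \ell$, we have $L(k\ell+j) \cong L(k\ell) \otimes L(j)$.
 \item\label{Q3} A square root of $q$ determines a braiding $c$ on $\cU$, given on $L(1) \otimes L(1)$ by the Kauffman bracket. If one of the two factors lies in $\cF$, then on vectors of weights $\lambda$ and $\mu$ the braiding is the flip multiplied by $q^{\lambda\mu/2}$. Every transparent object of $\cU$ lies in $\cF$.
\end{enumerate}

It follows that $\cE = \cF \cap \cU^0$ is transparent in $\cU^0$, and that $\cE \simeq \Rep(G,z)$ as a symmetric category. Here the central element $z \in G$ defines the parity of a representation: $z = -1$ if $\ell \equiv 2 \pmod 4$, and $z = 1$ otherwise. A finite subgroup $\Gamma$ is admissible exactly when $z \in \Gamma$, and then $\cO(G/\Gamma)$ is a commutative ind-algebra in $\cE$.

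\begin{definition}
For $\Gamma$ admissible, $\cC(q,\Gamma)$ is the category of finitely generated $\cO(G/\Gamma)$-modules in the ind-completion of $\cU^0$, with tensor product over $\cO(G/\Gamma)$. Using $\cU$ in place of $\cU^0$, we obtain a larger monoidal category $\tilde{\cC}(q,\Gamma)$.
\end{definition}

\begin{lemma}\label{L:models}
The category $\tilde{\cC}(q,\Gamma)$ is a finite tensor category, in which the free module $X$ on $L(1)$ is simple and self-dual, has dimension $2$, and satisfies $\gen{X \otimes X^*} = \cC(q,\Gamma)$. The category $\cC(q,\Gamma)$ is not semisimple. Its dimension is $\ell^3|\Gamma|$ if $\ell$ is odd, and $\ell^3|\Gamma|/2$ if $\ell$ is even.
\end{lemma}

\begin{proof}
The finitely generated modules in the ind-completion of $\cF$ form a semisimple category, whose simple objects $S$ correspond to the irreducible representations of the preimage of $\Gamma$ in $\SL_2$. By \ref{Q2}, the modules $S \otimes L(j)$ with $0 \leqs j < \ell$ are simple, and every object of $\tilde{\cC}(q,\Gamma)$ has a finite filtration by them. They are summands of free modules, hence dualizable. So the tensor product is exact, and every object, being a cokernel of free modules, is dualizable.

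The projective cover of $S \otimes L(j)$ is $S \otimes P(j)$, where $P(j)$ is the projective cover of $L(j)$. The latter has dimension $2\ell$ for $j < \ell-1$, and $\ell$ for $j = \ell-1$. In $\cC(q,\Gamma)$, all $j$ occur if $\ell$ is odd, only even $j$ occur if $\ell$ is even, and for each of them $\sum_S d(S)^2 = |\Gamma|$. Summing gives the stated dimensions. Finally, $X \otimes X$ generates $\cC(q,\Gamma)$ because projective modules are tilting.
\end{proof}

\section{Fusion subcategories}\label{S:fusion}

In this section we show that semisimplicity passes from $\gen{X \otimes X^*}$ to $\gen{X}$. We use freely the following facts from \cite{EGNO15}. The function $d$ is additive and multiplicative, and its values are algebraic integers. A non-zero object has dimension at least $1$, with equality exactly when it is invertible, and tensoring with it is exact and faithful. Projective objects are injective, so a projective subquotient of an object is a direct summand. We also need the theorem of Coulembier, Stroi\'nski, and Zorman \cite[Theorem~7.1]{CST25}: an algebra in a finite tensor category is exact if and only if it has no non-zero nilpotent ideal. In a fusion category, an algebra is exact when its category of modules is semisimple.

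\begin{lemma}\label{L:ss}
If $Y$ lies in a fusion subcategory $\cD \subset \cC$, and if $S \in \cC$ is semisimple, then $Y \otimes S$ is semisimple.
\end{lemma}

\begin{proof}
As a left $\cD$-module category, $\cC$ is the category of right modules over an algebra $B \in \cD$, namely the internal endomorphism algebra of a projective generator. The largest nilpotent ideal $J$ of $B$ kills $S$, hence also $Y \otimes S$. So $Y \otimes S$ is a module over the exact algebra $B/J$.
\end{proof}

\begin{lemma}\label{L:even}
If $X^{**} \cong X \neq 0$ and $\gen{X \otimes X^*}$ is a fusion category, then so is $\gen{X}$.
\end{lemma}

\begin{proof}
Consider the algebra $R = X \otimes X^*$. The functor $M \mapsto X \otimes M \otimes X^*$ is an equivalence from $\cC$ to the category of $R$-bimodules in $\cC$. In particular, $R$ is a simple algebra, so it is exact in the fusion category $\gen{R}$. By \cite[Theorem~2.18]{ENO05}, the $R$-bimodules in $\gen{R}$ form a semisimple category. The bimodule $R^{\otimes n+1}$ corresponds to $(X^* \otimes X)^{\otimes n}$, so $\gen{X^* \otimes X}$ is a fusion category too. Thus $\one$ is a summand of both $X \otimes X^*$ and $X^* \otimes X$.

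Let $S$ be semisimple. By Lemma~\ref{L:ss}, a monomorphism into $X \otimes S$ splits after tensoring on the left with $X^*$. It then splits after tensoring with $X \otimes X^*$, and therefore it splits. So $X \otimes S$ is semisimple, and likewise $X^* \otimes S$. By induction, all tensor words in $X$ and $X^*$ are semisimple.
\end{proof}

\section{Temperley--Lieb functors}\label{S:TL}

In this section we relate an object $X \neq 0$ with an isomorphism $X^{**} \cong X$ to the category $\cU$. Set $X_+ = X$ and $X_- = X^*$. We have cups $\one \to X_\pm \otimes X_\mp$ and caps $X_\pm \otimes X_\mp \to \one$ satisfying the zigzag relations, and composing them gives two scalars $\delta_\pm$. Rescaling the isomorphism multiplies $\delta_+$ and $\delta_-$ by inverse factors. If exactly one of them vanishes, we say that we are in the \textit{mixed case}. Otherwise we normalize them so that
\[
 \delta_+ = \delta_- = -q-q^{-1}
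\]
for some $q \in \C^*$. We then obtain two linear functors $F_\pm$ from the additive idempotent completion of $\TL$ to $\cC$, sending $n$ strands to the alternating product $X_\pm \otimes X_\mp \otimes \cdots$ of length $n$. They come with associative natural isomorphisms
\begin{equation}\label{E:tensor}
 F_\pm(M \otimes N) \cong
 \begin{cases}
  F_\pm(M) \otimes F_\pm(N) & M \text{ even}, \\
  F_\pm(M) \otimes F_\mp(N) & M \text{ odd}.
 \end{cases}
\end{equation}

It will be convenient to label objects of $\cC$ as even or odd. We set $TM = M \otimes X$ if $M$ is even, and $TM = M \otimes X^*$ if $M$ is odd. The object $TM$ and its subquotients receive the parity opposite to that of $M$. For $M$ and $N$ of opposite parities, we have
\begin{equation}\label{E:adj}
 \Hom(TM,N) \cong \Hom(M,TN).
\end{equation}

Wenzl's recursion \cite{W87} makes sense in all cases, including the mixed one. Start from the even object $Y_0 = \one$ and from $Y_1 = X$. Given a summand $Y_n$ of $TY_{n-1}$, a cup followed by a cap gives a composition $Y_{n-1} \to TY_n \to Y_{n-1}$, which is a scalar $w_n$. If $w_n \neq 0$, we define $Y_{n+1}$ as the kernel of the second map, and we have
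\begin{equation}\label{E:wenzl}
 TY_n = Y_{n-1} \oplus Y_{n+1}, \qquad w_1 = \delta_+, \qquad w_{n+1} = \delta_{(-1)^n} - w_n^{-1}.
\end{equation}
If $\delta_+ \neq 0 = \delta_-$, then $w_{2k-1} = k\delta_+$ and $w_{2k} = -1/(k\delta_+)$, so the recursion never stops. Outside the mixed case, $w_n = -[n+1]/[n]$. The recursion then stops if and only if $q^2$ has finite order $\ell \geqs 2$, and its last term is $Y_{\ell-1} = F_+(\St)$.

The next lemma is a two-colored version of a known extension property \cite{O08,BEO23}.

\begin{lemma}\label{L:extension}
Suppose that we are not in the mixed case, that $q^2$ has order $\ell \geqs 2$, and that $Y_{\ell-1} \neq 0$. Then $F_\pm$ extend to exact faithful functors $\cU \to \cC$ satisfying \eqref{E:tensor}.
\end{lemma}

\begin{proof}
The objects $F_\pm(\St)$ have the same dimension, so both are non-zero. For $M \in \cU$ with projective resolution $P_\bullet$, set $F_\pm(M) = H_0(F_\pm(P_\bullet))$. The augmented complex $P_\bullet \to M$ becomes contractible after tensoring with $\St$. Since tensoring with $F_\pm(\St)$ is exact and faithful, $F_\pm(P_\bullet)$ has no higher homology, and the new definition agrees with the old one on tilting modules. Thus $F_\pm$ is exact. Tensoring resolutions gives \eqref{E:tensor}. Faithfulness follows because $\one \subset M \otimes M^*$ for $M \neq 0$.
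\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:below}]
In a fusion category, every object is isomorphic to its double dual. Conversely, suppose that $X^{**} \cong X$. Exchanging $X$ and $X^*$, we may assume $\delta_+ \neq 0$ in the mixed case. If the recursion never stopped, every $Y_n$ would be non-zero, and $d(Y_n)$ would be a positive solution of $y_{n+1} = d(X)y_n - y_{n-1}$. There is no such solution for $d(X) < 2$. So we are not in the mixed case, and $q^2$ has order $\ell \geqs 2$.

The module $L(1)^{\otimes n}$ has length at least $2^n/(n+1)$. If $Y_{\ell-1} \neq 0$, Lemma~\ref{L:extension} would give $d(X)^n \geqs 2^n/(n+1)$ for all $n$, which is false. Hence $F_\pm(\St) = 0$. By \ref{Q1}, the restriction of $F_+$ to even tilting modules induces a surjective tensor functor from a fusion category to $\gen{X \otimes X^*}$. Here \textit{surjective} means that every object is a subquotient of an object in the image. Such a functor preserves projectives \cite[Theorem~2.5]{EO04}, so $\one$ is projective in $\gen{X \otimes X^*}$. We conclude by Lemma~\ref{L:even}.
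\end{proof}

\begin{remark}\label{R:non-pivotal}
Let $H$ be the Hopf superalgebra generated by a central grouplike element $g$ and an odd element $x$, with
\[
 g^4 = 1, \qquad x^2 = 1-g^2, \qquad \Delta(x) = x \otimes 1 + g \otimes x.
\]
A braided Ising category has simple objects $\one,\psi,\sigma$, and $\gen{\psi}$ is the category of super vector spaces. So the $H$-modules in it form a finite tensor category. The block $g = \sqrt{-1}$ of $H$ is the Clifford algebra $\one \oplus \psi \cong \sigma \otimes \sigma^*$, which makes $\sigma$ into a projective $H$-module $X$ with $d(X) = \sqrt{2}$. The block $g = 1$ is an exterior algebra, so $\one$ is not projective. Hence $\one \subset X \otimes X^*$ does not split, and $\gen{X}$ is not semisimple. By Theorem~\ref{T:below}, we have $X^{**} \not\cong X$.
\end{remark}

\section{Jones--Wenzl objects}\label{S:JW}

In this section we study the objects $Y_n$ when $d(X) = 2$, in which case $d(Y_n) = n+1$. We will use repeatedly that a simple object which occurs once in a composition series, and which is both a subobject and a quotient, is a direct summand.

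\begin{proposition}\label{P:branch}
Suppose that $X$ is simple, that $d(X) = 2$, and that $\delta_+ \neq 0$. If some $Y_n$ is defined and is not simple, then $\gen{X}$ is a fusion category.
\end{proposition}

\begin{proof}
Take $n \geqs 2$ minimal. By Lemma~\ref{L:even}, it is enough to show that $T^{2k}\one$ is semisimple for all $k$. Note that $Tg$ is simple of dimension $2$ for every invertible object $g$.

Let $S$ be a simple subobject or quotient of $Y_n$. By \eqref{E:adj}, the simple object $Y_{n-1}$ is respectively a quotient or a subobject of $TS$. So either $TS \cong Y_{n-1}$ and $d(S) = n/2$, or $d(S) \geqs (n+1)/2$.

\textit{Case 1: all such $S$ satisfy $d(S) \geqs (n+1)/2$.} Then $Y_n$ has length $2$, with a subobject $S$ and a quotient $S'$ of dimension $(n+1)/2$. The kernel $g$ of $TS \to Y_{n-1}$ has dimension $1$, and \eqref{E:adj} gives $S \cong Tg$. Therefore $n = 3$, and
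\[
 TS \cong T^2 g = g \oplus (g \otimes Y_2), \qquad g \otimes Y_2 \cong Y_2.
\]
It follows that $TY_2 \cong g \otimes TY_2$ has $g \otimes X \cong S$ as a summand. The space $\Hom(S,TY_2) \cong \Hom(TS,Y_2)$ is one-dimensional, so the inclusion $S \subset Y_3 \subset TY_2$ splits, and $Y_3 = S \oplus S'$. The same argument gives $S' \cong Tg'$ and $TS' \cong g' \oplus Y_2$ for an invertible object $g'$. Thus $T$ preserves the class of direct sums of the simple objects $Y_0,Y_1,Y_2,S,S',g,g'$, and we are done.

\textit{Case 2: some $S$ satisfies $TS \cong Y_{n-1}$.} Since $d(S) = n/2$ is an algebraic integer, $n$ is even. Then $TY_{n-1} \cong T^2S = S \oplus (S \otimes Y_2)$. By \eqref{E:adj}, both $\Hom(S,TY_{n-1})$ and $\Hom(TY_{n-1},S)$ are one-dimensional. So the given inclusion or projection splits, and
\[
 Y_n = S \oplus S', \qquad d(S') = n/2+1.
\]

Suppose first that $n \geqs 4$. Then $S'$ is simple, because otherwise a simple subobject and a simple quotient would give $d(S') \geqs n$. The object $Y_{n-1}$ is a subobject and a quotient of $TS'$, and $d(TS') = n+2 < 2n$. Hence $TS' = Y_{n-1} \oplus Z$ with $d(Z) = 2$. An invertible subobject $g$ of $Z$ would give $S' \cong Tg$, contrary to $d(S') \geqs 3$. So $Z$ is simple. Now $S'$ is a subobject and a quotient of $TZ$, which has dimension $4$. Hence either $n = 6$ and $TZ \cong S'$, or $n = 4$ and $TZ \cong S' \oplus g$, with $g$ invertible and $Tg \cong Z$. In both cases we have found a set of simple objects containing $\one$ whose direct sums are preserved by $T$.

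Suppose finally that $n = 2$. Then $S = g$ is invertible, $g \otimes X \cong X$, and the algebra $R = X \otimes X^*$ decomposes as $\one \oplus g \oplus S'$. Since $X$ is simple, $g \not\cong \one$. If $S'$ is not simple, it has an invertible subobject, which splits off as above. Then $R$ is a sum of invertible objects, and we are done.

So let $S'$ be simple. Every invertible $h$ with $h \otimes X \cong X$ embeds in $R$, hence $g \otimes g \cong \one$. The sum $B = \one \oplus g$ of the invertible subobjects of $R$ is a subalgebra. The product $g \otimes g \to \one$ is non-zero, because $g \to R$ corresponds to an isomorphism $g \otimes X \to X$. So $B$ is simple and separable. For a right module $M$ and a non-zero left module $N$ we have
\[
 d(M \otimes_B N) = d(M)d(N)/2.
\]
Indeed, as functions of $M$, both sides are positive eigenvectors for the action of $\cC$ on the Grothendieck group of right $B$-modules, and they agree at $M = B$. Therefore the bimodule $R/B \cong S'$ has dimension $1$ in the finite tensor category of $B$-bimodules, and it is invertible.

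Let $M \in \cC$ be semisimple. By separability, $M \otimes B$ is a semisimple $B$-module, and hence so is $(M \otimes B) \otimes_B S' = M \otimes S'$. A simple $B$-module is a quotient of $N \otimes B = N \oplus (N \otimes g)$ for any of its simple subobjects $N$, so it is semisimple in $\cC$. Thus $T^2M = M \otimes R$ is semisimple, as required.
\end{proof}

The following lemma will be applied to the image of the module $V$.

\begin{lemma}\label{L:frobenius}
Let $W \cong W^{**}$ be an object, not necessarily simple, with $d(W) = 2$ and $\delta_+ = \delta_- = \pm 2$. Then $\gen{W}$ is a fusion category.
\end{lemma}

\begin{proof}
The objects $Y_n$ attached to $W$ are defined for all $n$. Their dimensions are unbounded, so they are not all simple. If $W$ is simple, Proposition~\ref{P:branch} applies. If $W$ is a sum of two invertible objects, there is nothing to prove. It remains to exclude that $W$ is a non-split extension of invertible objects.

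Suppose that it is. Write $W_1,W_2,\ldots$ for the sequence $W,W^*,W,\ldots$, let $g_n$ be the socle of $W_n$, and set $G_n = g_1 \otimes \cdots \otimes g_n$. The cap $W_{n-1} \otimes W_n \to \one$ is non-zero on $W_{n-1} \otimes g_n$. It vanishes on $g_{n-1} \otimes g_n$, since otherwise it would split $W_{n-1}$. In particular, $G_n \subset Y_n$. Consider the map
\[
 p_n : Y_n \subset Y_{n-1} \otimes W_n \longrightarrow Y_{n-1} \otimes (W_n/g_n).
\]
For $n \geqs 2$, its kernel is that of the cap $Y_{n-1} \otimes g_n \to Y_{n-2}$, and up to isomorphism this cap is $p_{n-1} \otimes \id_{g_n}$. By induction, $\ker p_n = G_n$.

We claim that the socle of $Y_n$ is $G_n$. By induction, the target of $p_n$ has a simple socle. Its preimage $N \subset Y_n$ has length at most $2$, and contains the socle of $Y_n$. The projection $G_{n-1} \otimes W_n \to Y_n$ given by \eqref{E:wenzl} is the identity on the socle $G_n$ of its source, so it is injective. Its image is sent by $p_n$ to a simple object, so it equals $N$. Hence $N \cong G_{n-1} \otimes W_n$ has socle $G_n$, which proves the claim.

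Thus each $Y_n$ embeds in the injective hull of a simple object. There are finitely many of these, which contradicts $d(Y_n) = n+1$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

In this section we identify $\gen{X \otimes X^*}$ when it is not semisimple. We begin with a criterion which is a variant of the usual de-equivariantization argument \cite{AG03,N23}.

Let $\cV$ be $\cU$ or $\cU^0$, and let $\cS \simeq \Rep(H,z)$ be a tensor subcategory of transparent objects of $\cV$, with $H$ a reductive group. Let $F : \cV \to \cD$ be a surjective tensor functor to a finite tensor category, and suppose that $F(\cS)$ lies in a fusion subcategory. The left exact functor $\Hom(F(-),\one)$ is represented by an ind-object $A$ of $\cV$, so that
\begin{equation}\label{E:A}
 \Hom(F(M),F(N)) \cong \Hom(M,A \otimes N).
\end{equation}
The tensor product of morphisms to $\one$ makes $A$ an algebra. For $E \in \cS$, $a : F(E) \to \one$, and $M \in \cV$, set
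\[
 \sigma_M(a) = (\id \otimes a) \circ F(c_{E,M}) : F(E) \otimes F(M) \to F(M).
\]
We call $M$ \textit{good} if $\sigma_M(a) = a \otimes \id$ for all $E$ and $a$. By naturality and the hexagon axiom, good objects are closed under sums, subquotients, and tensor products.

\begin{proposition}\label{P:criterion}
Suppose that $A$ is a direct sum of objects of $\cS$.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item If all objects of $\cS$ are good, then $A \cong \cO(H/\Gamma)$ for a finite subgroup $\Gamma$ containing $z$, and $F|_\cS$ is the restriction to $\Gamma$ followed by a full embedding.
 \item If all objects of $\cV$ are good, then $\cD$ is tensor equivalent to the category of finitely generated $A$-modules, and $F$ corresponds to the free module functor.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{E:A}, every morphism $F(M) \to F(N)$ has the form $(a \otimes \id) \circ F(\varphi)$, with $E \in \cS$, $a : F(E) \to \one$, and $\varphi : M \to E \otimes N$.

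For (a), it follows that $F(c)$ is natural with respect to all morphisms between objects of $F(\cS)$. So the summands of these objects form a symmetric fusion category, onto which $\cS$ maps by a surjective symmetric functor. By Deligne's theorem on the existence and uniqueness of super fiber functors \cite{D02}, this functor is the restriction $\Rep(H,z) \to \Rep(\Gamma,z)$ to a finite subgroup. The algebra representing $\Hom_\Gamma(-,\one)$ is $\cO(H/\Gamma)$.

For (b), the relation $\sigma_M(a) = a \otimes \id$ says that tensor products of morphisms $(a \otimes \id) \circ F(\varphi)$ are computed by moving $E$ to the left with the braiding, and then multiplying in $A$. This is the rule for free $A$-modules. Hence \eqref{E:A} defines a fully faithful monoidal functor $\Phi$ from summands of free modules to $\cD$.

Every projective object of $\cD$ is a subquotient, hence a summand, of $F(P)$ for a projective $P \in \cV$. So it equals $\Phi(Q)$ for a projective $A$-module $Q$. Fix one such $Q \neq 0$. Since $A$ has no proper non-zero ideal, the evaluation $Q^* \otimes_A Q \to A$ is onto. So any finitely generated projective $A$-module $Q'$ is a summand of $Q' \otimes_A Q^* \otimes_A Q$, and $\Phi(Q')$ is projective. Thus $\Phi$ identifies the two categories of projective objects. Taking cokernels gives the required equivalence, which is monoidal because both tensor products are right exact.
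\end{proof}

For the rest of this section, $X$ is as in Theorem~\ref{T:main}, and $\gen{X}$ is not a fusion category. If $\delta_+ \neq 0$, then all the $Y_n$ which are defined are simple, by Proposition~\ref{P:branch}. Their dimensions are distinct, so the recursion stops. Therefore $\delta_- \neq 0$, and $q^2$ has order $\ell \geqs 3$. The same applies to $X^*$. The remaining possibility is $\delta_+ = \delta_- = 0$, that is, $\ell = 2$. In all cases,
\begin{equation}\label{E:simple}
 F_\pm(L(j)) \text{ is simple for } 0 \leqs j < \ell.
\end{equation}
By Lemma~\ref{L:extension}, the functors $F_\pm$ extend to $\cU$. They preserve dimensions, because $L(1)$ generates the Grothendieck ring. Set $W = F_+(V)$. By \ref{Q2} and Lemma~\ref{L:frobenius}, $\gen{W}$ is a fusion category, and it contains $F_+(\cF)$. We are therefore in the setting above, with
\[
 \cV = \cU^0, \qquad \cS = \cE, \qquad \cD = \gen{X \otimes X^*}, \qquad F = F_+.
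\]

\begin{lemma}\label{L:generic}
If $\ell \geqs 3$, then $A$ is a direct sum of objects of $\cE$, and all objects of $\cU^0$ are good.
\end{lemma}

\begin{proof}
First, $\one$ is not a summand of $F(Q)$ for any projective $Q \in \cU^0$. Indeed, tensoring with $Q$ splits every monomorphism, so otherwise $F$ would split the cup $\one \to \St \otimes \St$. But by \eqref{E:simple} the space $\Hom(F(\St \otimes \St),\one)$ is spanned by the cap, and the loop value of $\St$ is zero.

Suppose that $A$ has a composition factor $L(k\ell+j)$ with $0 < j < \ell$, and set $i = \ell-1-j$. Since $\St$ is a summand of $L(j) \otimes L(i)$, the projective module
\[
 Q = L(k\ell) \otimes \St \otimes L(i)
\]
maps onto $L(k\ell+j)$. So $\Hom(F(Q),\one) = \Hom(Q,A) \neq 0$, and by duality there is a non-zero morphism
\[
 F_+(L(k\ell) \otimes \St) \to F_+(L(i)).
\]
Its source is semisimple by Lemma~\ref{L:ss} and \eqref{E:simple}, and its target is simple. So it is a split epimorphism, and $F(L(i) \otimes L(i))$ is a summand of $F(Q)$. Since $[i+1] \neq 0$, so is $\one$, a contradiction. Hence all weights of $A$ are divisible by $\ell$. As $\ell \geqs 3$, the generators $e$ and $f$ kill $A$, and the first claim follows from \ref{Q2}.

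Next, let $L = L(2)$ and $E \in \cE$. By \ref{Q2}, tensoring with $L$ is fully faithful on $\cE$. By \eqref{E:A}, this means that $a \mapsto a \otimes \id$ is a bijection
\[
 \Hom(F(E),\one) \to \Hom(F(E \otimes L),F(L)).
\]
So $\sigma_L(a) = \tau(a) \otimes \id$ for an injective linear endomorphism $\tau$ of $\Hom(F(E),\one)$. The hexagon axiom gives $\sigma_{L \otimes L}(a) = \tau^2(a) \otimes \id$. There is a non-zero morphism $\varphi : L \otimes L \to L$, namely the trivalent vertex of $\TL$, and naturality gives
\[
 \tau^2(a) \otimes F(\varphi) = \tau(a) \otimes F(\varphi).
\]
Hence $\tau^2 = \tau$, so $\tau = \id$, and $L$ is good. Since $L(1) \otimes L(1) = \one \oplus L$ generates $\cU^0$, the second claim follows.
\end{proof}

\begin{lemma}\label{L:two}
If $\ell = 2$, then either the conclusion of Lemma~\ref{L:generic} holds, or $\cD$ is the representation category of Sweedler's algebra and $X \otimes X^* \otimes X \cong X^{\oplus 4}$.
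\end{lemma}

\begin{proof}
Here all simple objects of $\cU^0$ lie in $\cE$. The module $P = L(1) \otimes L(1)$ is the projective cover of $\one$, and it is uniserial with factors $\one,V,\one$. For $E \in \cE$, the module $P \otimes E$ is the projective cover and the injective hull of $E$. Let $N$ be the quotient of $P$ by its socle. In the exact sequence
\[
 0 \to N \to P \otimes N \to N \otimes N \to 0,
\]
the middle term is $(P \otimes V) \oplus P$, and the injective hull of $N$ is $P \otimes V$. So $P$ is a summand of $N \otimes N$, and $N$ generates $\cU^0$. Note also that $\Hom(F(P),\one)$ is one-dimensional, and that $\cD$ is not semisimple, by Lemma~\ref{L:even}.

Suppose first that $F(P) = X \otimes X^*$ has a simple quotient $g \not\cong \one$. It is a summand of the semisimple object $W$. If $g \cong W$, then $F(N) \cong W \oplus \one$, and $\cD = \gen{W}$ would be semisimple. So $g$ is invertible, and $g \otimes X \cong X$. The composition factors of $X \otimes X^*$ are then permuted by $g$, and two of them are trivial. Hence $W \cong g \oplus g$ and $g \otimes g \cong \one$. From $P \otimes L(1) \cong L(1)^{\oplus 2} \oplus (V \otimes L(1))$ we get $X \otimes X^* \otimes X \cong X^{\oplus 4}$. So all positive tensor powers of $X \otimes X^*$ are multiples of it, and the projective covers in $\cD$ of $\one$ and $g$ are summands of $X \otimes X^*$. Neither is simple, so both have length $2$. Thus $\cD$ is integral, non-semisimple, and of dimension $4$. By \cite{EG04}, every non-semisimple quasi-Hopf algebra of dimension $4$ is twist equivalent to Sweedler's algebra, and the second alternative holds.

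Suppose now that $\one$ is the only simple quotient of $F(P)$. For $E \in \cE$, the object $F(E)$ is semisimple, so by duality $\Hom(F(P \otimes E),\one) \cong \Hom(F(E),\one)$. This says that every simple module has the same finite multiplicity in $A$ as in the socle of $A$. So $A$ is a direct sum of objects of $\cE$.

For $a : F(E) \to \one$, consider $\Delta = \sigma_N(a) - a \otimes \id$. Since $N/V = \one$ is good, $\Delta$ takes values in $W = F(V)$. By duality, it corresponds to a morphism from $F(N)$ to a semisimple object, and any such morphism factors through $F(N) \to \one$. Therefore $\Delta$ is a composition
\[
 F(E) \otimes F(N) \to F(E) \xrightarrow{\ b\ } F(V) \subset F(N).
\]
In particular, it vanishes on $F(E) \otimes F(V)$. So $V$ is good, and hence so is every object of $\cE$. By Proposition~\ref{P:criterion}(a), we have $A \cong \cO(\SL_2/\Gamma)$ with $z = -1 \in \Gamma$. Replacing $E$ by its image in $A$, we may assume that $z$ acts trivially on $E$. But $b$ is a morphism of $\Gamma$-modules, and $z$ acts on $V$ by $-1$. So $b = 0$, and $N$ is good. Since $N$ generates $\cU^0$, the first alternative holds.
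\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If (i) fails, then Lemmas~\ref{L:generic} and \ref{L:two}, together with Proposition~\ref{P:criterion}, give (ii) or (iii). The three cases exclude each other, because $\cC(q,\Gamma)$ is not semisimple and has dimension at least $8$. Lemma~\ref{L:models} realizes every category in (iii). For (ii), take the $8$-dimensional Hopf algebra with $g$ grouplike, $\Delta(x) = x \otimes 1 + g \otimes x$, and relations $g^4 = 1$, $gx = -xg$, $x^2 = 1-g^2$. Its unique $2$-dimensional simple module $X$ is projective and self-dual, and $X \otimes X$ is a projective module over the quotient by $g^2 = 1$, which is Sweedler's algebra.
\end{proof}

\section{Consequences}\label{S:consequences}

In this section we prove the two corollaries. The only property of a modular category we use is that its transparent objects are sums of copies of $\one$. Such a category is factorizable \cite{S19}, and hence unimodular \cite[Section~8.10]{EGNO15}, meaning that the projective cover of $\one$ has socle $\one$.

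\begin{proof}[Proof of Corollary~\ref{C:modular}]
Let $\cC = \gen{X}$ be as in the statement. By Theorem~\ref{T:below}, we have $d(X) = 2$. In case (ii) of Theorem~\ref{T:main}, every positive tensor power of $X$ is a multiple of $X$ or of $X \otimes X$, by Lemma~\ref{L:two}. The projective cover of $\one$ in $\cC$ is then the one for Sweedler's algebra, which is not unimodular. So we are in case (iii).

If $\ell \geqs 3$, then $X \otimes X = \one \oplus Y_2$ with $Y_2$ simple. If $\ell = 2$, then $X \otimes X$ is the projective cover of $\one$ in $\cC(q,\Gamma)$, and it contains $\one$ exactly twice. In both cases, the identity and the cup-cap form a basis of $\End(X \otimes X)$. Naturality with respect to the cap forces the braiding of $X$ to be the Kauffman bracket, with a parameter $t$ such that $-t^2-t^{-2}$ is the loop value of $X$. Take $q^{1/2} = t$. Using the self-duality of $X$, we have $F_+ = F_-$, and Lemma~\ref{L:extension} gives a surjective braided tensor functor $F : \cU \to \cC$.

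Let $\cS \subset \cF$ be the subcategory of transparent objects of $\cU$. Since $F$ is surjective, it sends them to transparent objects, hence to sums of copies of $\one$. So $\cS \simeq \Rep H$ for a reductive group $H$. Let $M$ be a finite-dimensional submodule of the algebra $A$ of \eqref{E:A}, and let $a : F(M) \to \one$ correspond to the inclusion $\iota$. For all $N \in \cU$, naturality of the braiding of $\cC$ gives
\[
 (a \otimes \id) \circ F(c_{N,M} c_{M,N}) = a \otimes \id.
\]
By \eqref{E:A}, this means $(\iota \otimes \id) c_{N,M} c_{M,N} = \iota \otimes \id$, so $M \in \cS$. All objects are good, because $F$ is braided. Proposition~\ref{P:criterion} now applies with $\Gamma$ trivial, and identifies $\cC$ with the braided category of finitely generated $\cO(H)$-modules in the ind-completion of $\cU$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:NR}]
The dimension of a tensor subcategory divides that of $\cC$ \cite[Theorem~7.17.6]{EGNO15}. In case (i) of Theorem~\ref{T:main}, the dimensions of the simple objects of $\gen{X}$ form the Frobenius--Perron eigenvector of an irreducible integer matrix with eigenvalue $d(X \oplus X^*) = 4$, so they are integers. By the Nichols--Richmond theorem, in the form of \cite[Theorem~3.4]{DNV15}, an integral fusion category with a simple object of dimension $2$ has even dimension. This excludes (i), and (ii) is excluded as well. By Lemma~\ref{L:models}, both $\ell$ and $|\Gamma|$ are odd, and a subgroup of $\PSL_2$ of odd order is cyclic.
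\end{proof}

\end{document}
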